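\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\title{Birkhoff billiards are insecure: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tabachnikov's theorem that a compact plane billiard
table with smooth boundary contains two points which no finite set blocks from
each other. The tools are Taylor's formula and the pigeonhole principle.
\end{abstract}

Let $M$ be a compact plane billiard table. A pair of points $A,B\in M$ is
{\it secure} if some finite set $S\subset M-\{A,B\}$ meets all the billiard
trajectories from $A$ to $B$, and {\it insecure} otherwise. The table is
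insecure if it has an insecure pair. For instance, all pairs in a rectangle
are secure, whereas the foci of an ellipse form an insecure pair. See
\cite{Gut} for a survey.

Tabachnikov \cite{Ta} proved that every table with smooth boundary is
insecure, by showing that the ends of a short convex boundary arc cannot be
blocked. Generic pairs of interior points in generic convex tables were later
treated by Dauer and Gerber \cite{D-G}. The proof in \cite{Ta}, the only one we
know of, locates the reflection points by means of interpolating Hamiltonians
\cite{M-M}. It then compares several trajectories with each other, using
separate arguments for rational and irrational blocking points.

We keep the trajectories, the parameter and the two-step plan of \cite{Ta},
and replace both steps. The reflection points are located by expanding the
cotangent of the angle of reflection and adding up the results. All the
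blocking points are then avoided at once by Dirichlet's simultaneous
approximation.

Let $\partial M$ be smooth and oriented so that $M$ is on its left. Let
$\gamma\subset\partial M$ be a closed arc from $A$ to $B\neq A$ that is outward
convex, in the sense that its curvature $k$ is positive. (This is also the
setting of \cite{Ta}, where negative powers of $k$ are used.) There is such an
arc around any point of $M$ farthest from the origin. We do not need $\gamma$
to be short.

\begin{theorem} \label{main}
The end-points $A,B$ of $\gamma$ form an insecure pair. In particular, $M$ is
insecure.
\end{theorem}

\proof
Parameterize $\gamma$ by $x\in[0,1]$ with speed
$$
r=|\gamma'|=\lambda k^{-2/3},\qquad \lambda=\int_\gamma k^{2/3}\,ds;
$$
this is the Lazutkin parameter \cite{La}. Among the polygonal lines
$\gamma(x_0)\dots\gamma(x_n)$ with $0=x_0\le x_1\le\dots\le x_n=1$, choose a
longest one, $T_n$. Put $h_i=x_i-x_{i-1}$ and $\mu_n=\max_i h_i$.

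All $h_i$ are positive: otherwise we could lengthen $T_n$ by deleting a
repeated vertex and inserting a new one elsewhere. Also $\mu_n\to0$. Indeed,
by maximality, the length of $T_n$ tends to that of $\gamma$, while a link with
$h_i\ge\eta>0$ is shorter than its arc by at least a positive constant
depending only on $\eta$ and $\gamma$.

Since $k>0$, all sufficiently short chords of $\gamma$ are transverse to
$\gamma$ and lie, except for their ends, in the interior of $M$. For small
$h\ne0$ of either sign, let $\phi(x,h)\in(0,\pi)$ be the angle from
$\gamma'(x)$ to the chord $\Delta=\gamma(x+h)-\gamma(x)$. For large $n$ and
$0<i<n$, the derivative of the length of $T_n$ with respect to $x_i$ is
$-r(x_i)\big(\cos\phi(x_i,h_{i+1})+\cos\phi(x_i,-h_i)\big)$. It vanishes, so
\begin{equation} \label{law}
\phi(x_i,h_{i+1})+\phi(x_i,-h_i)=\pi .
\end{equation}
This is the law of reflection. Thus, for large $n$, the line $T_n$ is a
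billiard trajectory from $A$ to $B$ that meets $\partial M$ only at its
vertices.

\begin{proposition} \label{distr}
As $n\to\infty$, one has $\max_m|nx_m-m|\to0$.
\end{proposition}

\begin{remark}
{\rm This estimate is known, see \cite[Proposition 2]{Ta}. The cancellation in
the lemma below is the one responsible for Lazutkin's normal form of the
billiard map \cite{La}; see \cite[Proposition 4.1]{B-M-T} for a derivation of
that form by Taylor expansion, and \cite{A-D-K} for its use in locating
periodic orbits. Working with the cotangent lets us do without the billiard
map, and we use none of these results.}
\end{remark}

\begin{lemma} \label{cot}
There are continuous functions $a>0$ and $c$ on $[0,1]$ such that, uniformly
in $x$,
$$
\cot\phi(x,h)=a(x)\left(\frac1h+c(x)h+O(h^2)\right).
$$
\end{lemma}

\proof
Write $[\ ,\ ]$ for the determinant of two vectors, so that
$\cot\phi=(\gamma'\cdot\Delta)/[\gamma',\Delta]$. Let
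$w=[\gamma',\gamma'']=kr^3=\lambda^3k^{-1}$. Since $\gamma'\cdot\gamma''=rr'$
and $[\gamma',\gamma''']=w'$, Taylor's formula gives
\begin{align*}
\gamma'\cdot\Delta
 &=r^2h\left(1+\frac{r'}{2r}\,h+\alpha h^2+O(h^3)\right),\\
{}[\gamma',\Delta]
 &=\frac{wh^2}{2}\left(1+\frac{w'}{3w}\,h+\beta h^2+O(h^3)\right),
\end{align*}
with some smooth functions $\alpha,\beta$ of $x$. Both $r'/(2r)$ and $w'/(3w)$
equal $-k'/(3k)$. Hence the ratio of the two expressions in parentheses is
$1+(\alpha-\beta)h^2+O(h^3)$, and we may take $a=2r^2/w$ and $c=\alpha-\beta$.
\proofend

We turn to the proof of Proposition \ref{distr}. The cotangents of the two
angles in (\ref{law}) add up to zero. By Lemma \ref{cot}, with $c=c(x_i)$,
$$
\frac1{h_{i+1}}-\frac1{h_i}+c\,(h_{i+1}-h_i)=O(h_i^2+h_{i+1}^2).
$$
The left hand side equals $(1/h_{i+1}-1/h_i)(1-c\,h_ih_{i+1})$, and the second
factor exceeds $1/2$ for large $n$. Therefore
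$$
\left|\frac1{h_{i+1}}-\frac1{h_i}\right|\le C(h_i^2+h_{i+1}^2)
\le C\mu_n(h_i+h_{i+1}),
$$
where $C$ depends only on $\gamma$. Since $\sum h_i=1$, any two of the numbers
$1/h_i$ differ by at most $2C\mu_n$. The average of the $h_i$ is $1/n$, so $n$
lies between the least and the greatest of the $1/h_i$. Hence
$|n-1/h_i|\le2C\mu_n$, that is,
$$
|nh_i-1|\le 2C\mu_nh_i .
$$
Summing over $i\le m$ yields $|nx_m-m|\le2C\mu_n\to0$.
\proofend

Now let $S\subset M-\{A,B\}$ be finite. Since $\mu_n\to0$, the points of $S$
that are not on $\gamma$ are missed by $T_n$ for all large $n$. If $S$ has no
other points, there is nothing more to prove. Otherwise let these be
$\gamma(t_1),\dots,\gamma(t_l)$, with $0<t_j<1$. For large $n$, they can lie on
$T_n$ only as vertices.

\begin{proposition} \label{void}
For infinitely many $n$, none of the points $\gamma(t_j)$ is a vertex of $T_n$.
\end{proposition}

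\proof
Let $\|t\|$ be the distance from $t$ to the nearest integer, and set
$\delta=\frac12\min_j\|t_j\|>0$. There are infinitely many positive integers
$q$ with $\|qt_j\|<\delta$ for all $j$. This is Dirichlet's argument: cut
$[0,1)^l$ into finitely many cubes of side less than $\delta$. One of them
contains $(pt_1,\dots,pt_l)\bmod 1$ for infinitely many integers
$p=p_0<p_1<\dots$, and we take $q=p_\nu-p_0$, $\nu\ge1$.

For $n=q+1$ and every $j$, we get
$$
\|nt_j\|\ge\|t_j\|-\|qt_j\|>\delta .
$$
But once $n$ is large, $\|nx_m\|<\delta$ for every $m$, by Proposition
\ref{distr}. So no $t_j$ is among the $x_m$.
\proofend

Thus infinitely many of the trajectories $T_n$ avoid $S$, which proves Theorem
\ref{main}.
\proofend

\begin{remark}
{\rm The choice $n=q+1$ is modeled on \cite{Ta}, where the rational $t_j$ are
avoided by taking $n\equiv1$ modulo their common denominator. The point here is
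that an approximate common denominator serves equally well, and exists whether
the $t_j$ are rational or not.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{A-D-K} A. Avila, J. De Simoi, V. Kaloshin. {\it An integrable
deformation of an ellipse of small eccentricity is an ellipse}. Ann. of Math.
{\bf 184} (2016), 527--558.

\bibitem{B-M-T} M. Bialy, A. Mironov, S. Tabachnikov. {\it Wire billiards, the
first steps}. arXiv:1905.13617.

\bibitem{D-G} T. Dauer, M. Gerber. {\it Generic absence of finite blocking for
interior points of Birkhoff billiards}. arXiv:1508.03858.

\bibitem{Gut} E. Gutkin. {\it Billiard dynamics: an updated survey with the
emphasis on open problems}. arXiv:1301.2547.

\bibitem{La} V. Lazutkin. {\it The existence of caustics for a billiard problem
in a convex domain}. Math. USSR Izv. {\bf 7} (1973), 185--214.

\bibitem{M-M} S. Marvizi, R. Melrose. {\it Spectral invariants of convex planar
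regions}. J. Diff. Geom. {\bf 17} (1982), 475--502.

\bibitem{Ta} S. Tabachnikov. {\it Birkhoff billiards are insecure}. Discrete
Contin. Dyn. Syst. {\bf 23} (2009), 1035--1040. We follow the numbering of
arXiv:0705.3273.

\end{thebibliography}
\end{document}
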